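# Stability and metastability of fast dark solitons between impenetrable walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dark solitons of the two-dimensional defocusing nonlinear Schrödinger / Gross-Pitaevskii (NLS/GP) equation in a channel of width $L$ with impenetrable walls. A sum-of-squares identity shows that the Landau critical velocity equals the sound speed $c_s(L)$ at every width. We then prove that confined dark solitons of speed $c$ exist and are nonlinearly stable whenever $0<1-c/c_s\le a/L$, where $a$ is independent of $L\ge1$. Such a soliton is the unique state of least energy at its momentum $p$ up to a width of order $p^{-4/5}$. In wider channels, pulses bound to the walls have less energy. Since stability persists at least to widths of order $p^{-2}$, fast solitons have a large metastable range that linear analysis does not detect.

---

Dark solitons are density depressions that travel without change of shape on a nonzero background. They are basic excitations of defocusing optical media and Bose-Einstein condensates [1]. In an unbounded plane, a line dark soliton is destroyed by long transverse perturbations [2], and experiments rely on confinement to prevent this [3]. A confined soliton can be stable in two senses. It may withstand small perturbations, or it may be the state of least energy at its momentum. How wide can the channel be before each property is lost?

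Much is known for zero-flux walls and for periodic boundary conditions, where the soliton is explicit. The linear instability was found in [2] and proved in [4]. De Laire, Gravejat and Smets showed that the soliton minimizes the energy below a critical width and not above it [5]. Branches of two-dimensional waves were constructed at the linear threshold, first at zero speed [6] and recently at all subsonic speeds [7]. For stationary solitons, the variational and linear thresholds coincide [8].

With impenetrable walls there is no explicit soliton. Following earlier numerical studies [9], Hoefer and Ilan [10] computed these confined dark solitons (CDSs) and the width $L_{\rm cr}(c)$ at which they become linearly unstable. They observed a vortex branch bifurcating at that width, and they estimated the maximal soliton speed from a separable approximation. To our knowledge, neither the existence nor the stability of a moving CDS has been proved, and its energy minimality has not been studied.

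In this work we treat fast CDSs in channels of arbitrarily large width. We determine their limiting speed exactly (Theorems 1 and 2). We prove that they exist and are nonlinearly stable in a range which gives $L_{\rm cr}(c)\ge(1+a)/(1-c^2)$ for $c$ near 1 (Theorems 2 and 3). Finally, we determine, up to constant factors, the width at which they cease to minimize the energy (Theorem 4). The two thresholds scale with different powers of the momentum. We do not bound $L_{\rm cr}(c)$ from above, and we do not treat slow solitons.

We remark that the separation of the thresholds is caused by phonons trapped at the walls. For a single wall, Pikhitsa found that these modes have penetration depth of order $k^{-2}$ and no $k^3$ term in their dispersion relation [11]. Solitary waves running along a single wall were computed in [12]. The weak dispersion of the wall modes is both the source of the exponent $4/5$ and the main obstacle to estimates that are uniform in $L$.

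## I. Problem formulation

We consider
$$
i\psi_t+\tfrac12\Delta\psi-|\psi|^2\psi=0,\qquad \psi(x,\pm L/2,t)=0, \tag{1}
$$
for $x\in\mathbb R$ and $|y|<L/2$.

### A. Background state

As in [10], the **background state** is $u(y)e^{-i\mu t}$, where
$$
u={\rm sn}\Big(\frac{y+L/2}{\sqrt m},m\Big),\qquad L=2\sqrt m\,K,\qquad \mu=\frac{1+m}{2m}. \tag{2}
$$
Here $K$ and $E$ denote the complete elliptic integrals with parameter $m$. We write
$$
\rho=u^2,\qquad d=L/2-|y|,\qquad N=\int\rho\,dy,\qquad \langle h\rangle=\frac1N\int\rho h\,dy .
$$
Then $u''=2(\rho-\mu)u$ and $u'^2=(1-\rho)(1/m-\rho)$. In particular, $u$ is concave and $u\ge\tanh d$.

The norm $\|h\|^2=\int\rho|h|^2$ is taken over the channel, or over the cross section when $h$ is a single Fourier mode in $x$. Sobolev norms are unweighted.

Unless stated otherwise, $L\ge1$. The constants $C$ and $\kappa$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, are independent of the width, the speed and the wavenumber. For example, $u\asymp\min(d,1)$, $N\asymp L$ and $L-N\gtrsim1$.

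### B. Energy and momentum

The energy relative to the background is
$$
\mathcal E[\psi]=\frac12\int\Big[\rho\,|\nabla(\psi/u)|^2+(|\psi|^2-\rho)^2\Big]. \tag{3}
$$
By projecting each cross section on $u$, a field of finite energy can be written as $ue^{i\theta(x)}+\zeta$, with $\theta'\in L^2$ and $\zeta\in H^1_0$. Following [5,13], its **momentum** is
$$
\mathcal P[\psi]=\lim_{R\to\infty}\int_{|x|<R}\big[{\rm Im}(\bar\psi\psi_x)-\rho\theta'\big], \tag{4}
$$
which is defined modulo $2\pi N$. For fields of small energy we use the representative of smallest modulus. For $\zeta\in H_0^1$,
$$
\mathcal P[\psi+\zeta]-\mathcal P[\psi]=\int{\rm Im}(2\bar\zeta\psi_x+\bar\zeta\zeta_x). \tag{5}
$$
The profiles of traveling waves $\psi_c(x-ct,y)e^{-i\mu t}$ are the critical points of the action $\mathcal S=\mathcal E-c\mathcal P$.

### C. Amplitude and phase

For $w=(f,\phi)$, let
$$
\psi[w]=u(1+f)e^{i\phi},\qquad \mathbf v=(f,\phi_x,\phi_y).
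$$
Then $\mathcal P=\int\rho(2f+f^2)\phi_x$, and the action is a polynomial,
$$
\mathcal S=\tfrac12Q_c(w)+\int\rho\,[s_3(\mathbf v)+s_4(\mathbf v)], \tag{6}
$$
where
$$
\begin{aligned}
Q_c&=\int\rho\,\big(|\nabla f|^2+4\rho f^2+|\nabla\phi|^2-4cf\phi_x\big),\\
s_3&=f|\nabla\phi|^2+2\rho f^3-cf^2\phi_x,\\
s_4&=\tfrac12f^2(|\nabla\phi|^2+\rho f^2).
\end{aligned} \tag{7}
$$
The form $Q_0$ is the squared energy norm. The **Landau critical velocity** is the largest $c$ for which $Q_c\ge0$.

## II. Sound waves with impenetrable walls

A long sound wave shifts the chemical potential locally. Its transverse profile is therefore $A=\partial_\mu\ln u$, with the derivative taken at fixed $L$. This function solves
$$
-\rho^{-1}(\rho A')'+4\rho A=2. \tag{8}
$$
The hydrodynamic sound speed [14] is given by $c_s^2=N/\partial_\mu N=1/(2\langle A\rangle)$. At fixed $L$, the unnormalized backgrounds have $N=4K(K-E)/L$ and $\mu=2(1+m)K^2/L^2$. Differentiating in $m$ gives
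$$
c_s^2=\frac{(K-E)\,[(1+m)E-(1-m)K]}{m\,[mK^2-(K-E)^2]}. \tag{9}
$$
Thus $c_s^2=1-1/L+O(L^{-2})$ in wide channels. The maximal speed estimated in [10] is $\sqrt\alpha$, where $\alpha=\langle\rho\rangle=1-2/(3L)+O(L^{-2})$.

Define $B$, $\beta$ and $\Theta$ by
$$
B=c_sA,\qquad (\rho\beta)'=\rho\,(2c_sB-1),\qquad \Theta'=\beta, \tag{10}
$$
with $\rho\beta=\Theta=0$ at the walls. The following bounds are proved in Appendix A.

**Lemma 1.** *For every $L>0$, we have $c_s^2<\alpha<1$, $0<c_sB\le1$ and $|\beta|\le c_sB$. The function $\beta$ is odd, and it is nonnegative for $y<0$. For $L\ge1$, we have $B\asymp c_s\asymp1$ and*
$$
B^2-\beta^2\gtrsim \mathbf 1_{d\le2}+d/L. \tag{11}
$$
*For large $L$,*
$$
B=\tfrac12+O(e^{-d}+L^{-1}),\qquad |\beta|=\tfrac12-d/L+O(e^{-d}+L^{-1}). \tag{12}
$$

### A. A sum of squares

Write $Q_s$ for $Q_{c_s}$, and set
$$
f=Bg,\qquad \delta=g-\phi_x .
$$
By (8), $\int\rho(|\nabla f|^2+4\rho f^2)=\int\rho(B^2|\nabla g|^2+2c_sBg^2)$. Hence $Q_0\asymp\|\nabla g\|^2+\|\mathbf v\|^2$, and by (10),
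$$
Q_s=\int\rho\,(B^2|\nabla g|^2+\delta^2+\phi_y^2)-\int(\rho\beta)'(\phi_x^2-\delta^2).
$$
If $j(y)$ vanishes at the walls, integration by parts in $y$ and then in $x$ gives
$$
\int j'(\phi_x^2-\delta^2)=2\int j\,(g_y\delta+g_x\phi_y). \tag{13}
$$
Taking $j=\rho\beta$ and completing squares, we obtain
$$
Q_s=\int\rho\,\big[(B^2-\beta^2)|\nabla g|^2+r_1^2+r_2^2\big], \tag{14}
$$
where $r_1=\delta-\beta g_y$ and $r_2=\phi_y-\beta g_x$.

**Theorem 1.** *For every $L>0$, the Landau critical velocity equals $c_s$, which is strictly less than $\sqrt\alpha$.*

*Proof.* Lemma 1 and (14) give $Q_s\ge0$. For $c>c_s$, take $g=\phi_x=h(x)$ and $\phi_y=0$. Then $Q_c=\int\rho\,[B^2h'^2-4(c-c_s)Bh^2]$, which is negative when $h$ varies slowly. ∎

This property depends on the confinement. In a harmonic trap the Landau velocity can be smaller than the sound speed [15].

### B. Uniform coercivity

By (12), the first term of (14) nearly vanishes in the region $1\ll d\ll L$, where the wall phonons live. The next lemma, proved in Appendix B, gives the coercivity that remains. Let
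$$
q=\langle\phi_x\rangle,\qquad \mathbf e=(B,1,0).
$$

**Lemma 2.** *For each Fourier mode with wavenumber $k\ne0$,*
$$
\|g_y\|^2+\|\delta\|^2+\|r_2\|^2+\min(k^2,k^4)\|g\|^2\lesssim Q_s, \tag{15}
$$
$$
\|\mathbf v\|^2\lesssim(L+k^{-2})Q_s,\qquad \|\mathbf v-q\mathbf e\|^2\lesssim LQ_s. \tag{16}
$$

## III. CDS with impenetrable walls

For $0<c<c_s$, set
$$
\epsilon^2=1-c/c_s,\qquad \sigma^2=L\epsilon^2,
$$
and assume $\sigma\le1/2$. Since $Q_c=(1-\epsilon^2)Q_s+\epsilon^2Q_0$,
$$
Q_s+\epsilon^2\|\mathbf v\|^2\lesssim Q_c. \tag{17}
$$

### A. Long-wave approximation

Define
$$
D=\langle B^2-\beta^2\rangle,\qquad \Gamma=3\langle B+2\rho B^3-c_sB^2\rangle .
$$
Thus $\Gamma=3\langle s_3(\mathbf e)\rangle$ at $c=c_s$. By Lemma 1, $s_3(\mathbf e)\ge2\rho B^3$ and $D\asymp\Gamma\asymp1$. In wide channels, $D\to1/6$ and $\Gamma\to3/2$.

Given a source $\mathbf n=(n_1,n_2,n_3)$, let $w$ solve
$$
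Q_c(w,w')=\int\rho\,\mathbf n\cdot\overline{\mathbf v'}\quad\text{for all }w', \tag{18}
$$
and write $\mathbf v=\mathcal G\mathbf n$. The operator $\mathcal G$ acts on each Fourier mode separately. We approximate it by
$$
\mathcal G_0\mathbf n=\gamma\,\langle\mathbf e\cdot\mathbf n\rangle\,\mathbf e,\qquad \gamma=(Dk^2+2\epsilon^2)^{-1}.
$$
With $\lambda=1+|k|/\epsilon$, we also use the norm
$$
|\mathbf n|_k=\sup_y|\mathbf n|+\lambda^3N^{-1/2}\|\mathbf n\| .
$$

**Lemma 3.** *For each $k\neq0$, the operator $\epsilon^2(\mathcal G-\mathcal G_0)$ is $O(\sigma)$ in both of the norms $\|\cdot\|$ and $|\cdot|_k$.*

The proof is in Appendix C. Traveling waves solve $\mathbf v=\mathcal G\mathbf n$ with $\mathbf n=-\nabla_{\mathbf v}(s_3+s_4)$. Replacing $\mathcal G$ by $\mathcal G_0$ and keeping the leading terms gives the stationary Korteweg-de Vries (KdV) equation $Dq''=2\epsilon^2q+\Gamma q^2$. Its soliton is
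$$
q_\epsilon(x)=\epsilon^2q_0(\epsilon x),\qquad q_0(\xi)=-\frac3\Gamma\,{\rm sech}^2\frac{\xi}{\sqrt{2D}} . \tag{19}
$$
A formal reduction of this kind was made for harmonic traps in [16].

### B. Existence

**Theorem 2.** *There is a constant $a>0$ with the following property. If $L\ge1$ and $0<L\epsilon^2\le a$, then (1) has a smooth traveling wave $\psi_c=\psi[w_c]$ of speed $c$ and finite energy. It is even in $y$ and tends to $ue^{i\theta_\pm}$ as $x\to\pm\infty$. Its momentum is*
$$
p=\frac{N}{c_s}\int q_\epsilon^2\,dx\;[1+O(\sigma)]\asymp L\epsilon^3 .
$$
*The error $\mathbf r=\mathbf v_c-q_\epsilon\mathbf e$ satisfies*
$$
\sup|\mathbf r|\lesssim\sigma\epsilon^2,\qquad \|\mathbf r\|+\epsilon^{-1}\|\mathbf r_x\|\lesssim\sigma p^{1/2}. \tag{20}
$$

*Proof.* We continue from the KdV soliton by a fixed-point argument, as Friesecke and Pego did for lattices [17]. With $\mathbf v=\int\hat{\mathbf v}e^{ikx}dk$, let
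$$
\|\mathbf v\|_Z=\int|\hat{\mathbf v}|_k\,dk+\Big(\epsilon\int|\hat{\mathbf v}|_k^2\,dk\Big)^{1/2}.
$$
Since $\lambda(k+k')^3\lesssim\lambda(k)^3+\lambda(k')^3$, Young's inequality shows that $Z$ is an algebra, with a uniform constant. We restrict to real fields whose first two components are even, and whose third is odd, in each of $x$ and $y$. Both $\mathcal G$ and the nonlinearity preserve this class.

Set $\mathbf v=\epsilon^2\mathbf V$. By Lemma 3, the equation becomes
$$
\mathbf V=\mathcal F(\mathbf V)+\mathcal R(\mathbf V),\qquad \mathcal F(\mathbf V)=-\epsilon^2\mathcal G_0\nabla s_3(\mathbf V)\big|_{c=c_s},
$$
where $\mathcal R$ and its derivative are $O(\sigma)$ on bounded subsets of $Z$. The field $\mathbf V_0=q_0(\epsilon x)\mathbf e$ is a fixed point of $\mathcal F$, and $\|\mathbf V_0\|_Z\asymp1$.

To solve $\mathbf V-\mathcal F'(\mathbf V_0)\mathbf V=\mathbf H$, put $\mathbf V=\mathbf H+h(\xi)\mathbf e$ with $\xi=\epsilon x$. This gives
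$$
(-D\partial_\xi^2+2+2\Gamma q_0)\,h=-2q_0\langle\nabla s_3(\mathbf e)\cdot\mathbf H\rangle .
$$
The right side is even and is bounded in $H^3(\mathbb R)$ by $C\|\mathbf H\|_Z$. The kernel of the operator on the left is spanned by the odd function $q_0'$. Hence $\|h\mathbf e\|_Z\lesssim\|h\|_{H^5}\lesssim\|\mathbf H\|_Z$, and $I-\mathcal F'(\mathbf V_0)$ is uniformly invertible.

For small $\sigma$, the contraction principle now gives a locally unique solution with $\|\mathbf V-\mathbf V_0\|_Z\lesssim\sigma$. This implies (20) and the formula for $p$. The energy is finite by (18), and $\psi_c$ is smooth up to the walls by elliptic regularity.

It remains to find the limits at infinity. The Riemann-Lebesgue lemma gives $\mathbf v_c\to0$ and $\langle Bf_x\rangle\to0$. Averaging the phase equation gives $q=2c\langle f\rangle+\langle n_2\rangle$. We combine this with the average of $B$ times the amplitude equation and obtain
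$$
\Big(\frac{c_s}c-\frac c{c_s}\Big)q=\partial_x\big\langle Bf_x+2cB(\phi-\langle\phi\rangle)\big\rangle+\Big\langle Bn_1+\frac{c_s}{c}n_2\Big\rangle .
$$
The last term is at least quadratic in $\mathbf v_c$, so it is integrable. Therefore $\phi$ has limits as $x\to\pm\infty$. ∎

These waves are the **fast CDSs**. To leading order they have a single lobe, and they merge with the background as $c\to c_s$.

## IV. Stability analysis

Below we decrease $a$ when necessary. In particular, $p\lesssim\sigma^3$ is small.

### A. Second variation

We first associate a KdV profile with an arbitrary $w$. Apply the Cauchy-Schwarz inequality for $Q_c$ to $w$ and the solution of (18) with source $(0,1,0)$. By Lemma 3, each mode satisfies
$$
N|\hat q|^2\le(\gamma+C\sigma\epsilon^{-2})\,Q_c .
$$
Define $h$ by $\hat h=\gamma\hat q/(\gamma+C\sigma\epsilon^{-2})$. Using (16) as well, we get
$$
N\!\int(Dh'^2+2\epsilon^2h^2)\,dx\le Q_c(w),\qquad \epsilon^2\|\mathbf v-h\mathbf e\|^2\lesssim\sigma Q_c(w). \tag{21}
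$$

Let $\mathcal H$ be the second variation of $\mathcal S$ at $w_c$, and let $\mathcal P'$ be the first variation of $\mathcal P$ there. By (17), (20) and (21),
$$
\begin{aligned}
\mathcal H(w)&=Q_c+2\Gamma N\!\int q_\epsilon h^2dx+O(\sigma^{1/2}Q_c),\\
\mathcal P'(w)&=\frac{2N}{c_s}\int q_\epsilon h\,dx+O\big(\epsilon^{-1}(\sigma pQ_c)^{1/2}\big).
\end{aligned}
$$
Suppose that $\int\rho\,\mathbf v\cdot\partial_x\mathbf v_c=0$. The same estimates show that the component of $h$ along $q_\epsilon'$ has norm $O(\epsilon^{-1}(\sigma Q_c)^{1/2})$.

We now use the classical coercivity of the KdV soliton [18]. There are $\kappa_0\in(0,1)$ and $C$ such that, for all $h\in H^1(\mathbb R)$,
$$
\int(Dh'^2+2h^2+2\Gamma q_0h^2)\ge\kappa_0\!\int(Dh'^2+2h^2)-C\Big(\int q_0h\Big)^2-C\Big(\int q_0'h\Big)^2 .
$$
After rescaling, this and (21) bound $2\Gamma N\int q_\epsilon h^2$ from below by
$$
-(1-\kappa_0+C\sigma)\,Q_c-C\epsilon^2p^{-1}\mathcal P'(w)^2 .
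$$
For small $\sigma$, we conclude that
$$
\mathcal H(w)+C\epsilon^2p^{-1}\mathcal P'(w)^2\gtrsim Q_c(w)\qquad\text{if }\int\rho\,\mathbf v\cdot\partial_x\mathbf v_c=0. \tag{22}
$$

This excludes every growing eigenmode, including the snaking mode. Indeed, the linearized flow conserves $\mathcal H$ and $\mathcal P'$, so both vanish on such a mode. Subtracting a multiple of the stationary mode $\partial_xw_c$ changes neither quantity. Then (22) forces the growing mode to be a multiple of $\partial_xw_c$, which is impossible.

### B. Nonlinear stability

We need two more estimates, proved in Appendices D and E. The first controls the nonlinear terms.

**Lemma 4.** *The quantity $T(w)=\int\rho|f||\mathbf v|^2$ satisfies*
$$
T\lesssim\big(\sup|f|+Q_s^{1/2}+L^{5/8}\|\mathbf v\|\big)Q_s+L^{-1/2}\|\mathbf v\|^{5/2}Q_s^{1/4}. \tag{23}
$$

The second allows us to use amplitude and phase even when the field contains vortices.

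**Lemma 5.** *Let $0\le c\le1$. Every field with $\mathcal E=\mathcal E[\psi]$ below a fixed constant can be written as $\psi=\psi[w]+\zeta$, where $\sup|f|^2+Q_0(w)\lesssim\mathcal E$ and*
$$
\mathcal S[\psi]\ge\mathcal S[w]+\tfrac14\|\zeta\|_{H^1}^2,\qquad |\mathcal P[\psi]-\mathcal P[w]|\lesssim\mathcal E^{1/2}\|\zeta\|_{H^1}. \tag{24}
$$
*The decomposition commutes with translations, is continuous under $H_0^1$ perturbations of $\psi$, and has $\zeta=0$ for $\psi=\psi_c$.*

Suppose $\mathcal E[\psi]\le2\mathcal E[\psi_c]\asymp p$, and decompose $\psi$ by Lemma 5. Let $z=w-w_c$ and $\mathbf v_z=\mathbf v-\mathbf v_c$, and translate $\psi$ so that $\|\mathbf v_z\|$ is minimal. Then $z$ satisfies the orthogonality condition in (22). Since $w_c$ is a critical point,
$$
\mathcal S[w]-\mathcal S[w_c]=\tfrac12\mathcal H(z)+O(T(z)),\qquad \mathcal P[w]-p=\mathcal P'(z)+O(\|\mathbf v_z\|^2).
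$$
By (17) and (23),
$$
T(z)\lesssim\big(p^{1/2}+L^{5/8}\|\mathbf v_z\|+p^{-1/2}\|\mathbf v_z\|\big)\,Q_c(z).
$$
We combine these estimates with (22) and (24). There are constants $\eta_0$ and $C_0$ such that, whenever
$$
\|\mathbf v_z\|^2\le\eta_0\min(p,L^{-5/4}), \tag{25}
$$
we have
$$
\mathcal S[\psi]-\mathcal S[\psi_c]+C_0\epsilon^2p^{-1}(\mathcal P[\psi]-p)^2\gtrsim Q_c(z)+\|\zeta\|_{H^1}^2. \tag{26}
$$

We consider solutions of (1) for which $\psi e^{i\mu t}$ is continuous in $\psi_c+H_0^1$ and which conserve $\mathcal E$ and $\mathcal P$. These include the usual strong solutions with data in $\psi_c+H^2\cap H^1_0$.

**Theorem 3.** *Every CDS of Theorem 2 is orbitally stable. If $\|\psi(0)-\psi_c\|_{H^1}$ is small enough, then at each time a translate of $\psi(t)$ equals $\psi[w]+\zeta$, where*
$$
Q_0(w-w_c)^{1/2}+\|\zeta\|_{H^1}\le C(L,c)\,\|\psi(0)-\psi_c\|_{H^1}.
$$

*Proof.* The left side of (26) is conserved and is at most $C(L,c)\|\psi(0)-\psi_c\|^2_{H^1}$. The minimal value of $\|\mathbf v_z\|$ is small at $t=0$ and is continuous in time. By (17) and (26), it can never reach the bound in (25). Hence (26) holds at all times. ∎

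By (9), $L(1-c^2)=1+2L\epsilon^2+O(1/L)$. For $c$ near 1, the branch therefore begins at $L\approx1/(1-c^2)$, and its linear threshold satisfies
$$
L_{\rm cr}(c)\ge\frac{1+a}{1-c^2}. \tag{27}
$$
The threshold for zero-flux walls has the same order, namely $2\pi/[\sqrt3(1-c^2)]$ as $c\to1$ [2,10].

## V. Critical width for least energy

**Theorem 4.** *There are constants $0<a_1<a_2$ such that the CDSs of Theorem 2 have the following properties.*

*(i) If $\epsilon^2\le a_1L^{-3/2}$, then $\psi_c$ minimizes the energy among all fields of momentum $p$. It is the only minimizer, up to translation and a constant phase.*

*(ii) If $\epsilon^2\ge a_2L^{-3/2}$, then some field of momentum $p$ has strictly less energy than $\psi_c$.*

Since $p\asymp L\epsilon^3$, the transition occurs at $L\asymp p^{-4/5}$. By contrast, Theorem 3 applies up to $L\asymp p^{-2}$.

### A. Minimality below the threshold

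In this subsection, $o(1)$ denotes a quantity that tends to zero with $a_1$, uniformly in $L$. Under the hypothesis of (i), both $\sigma$ and $L^{5/4}p$ are $o(1)$.

Let $\mathcal P[\psi]=p$ and $\mathcal E[\psi]\le\mathcal E[\psi_c]$, and decompose $\psi$ by Lemma 5. Since $s_4\ge0$ and $\|\mathbf v\|^2\lesssim p$, estimate (23) and Young's inequality give
$$
\mathcal S[w]\ge\tfrac14Q_c(w)-CL^{-2/3}p^{5/3}\ge\tfrac14Q_c(w)-C\epsilon^2p .
$$
At the critical point $w_c$ we have $Q_c=-\int\rho(3s_3+4s_4)$. Hence, by (20),
$$
\mathcal S[\psi_c]=N\!\int\Big(\frac D2q_\epsilon'^2+\epsilon^2q_\epsilon^2+\frac\Gamma3q_\epsilon^3\Big)dx+o(\epsilon^2p)\lesssim\epsilon^2p .
$$
Since $\mathcal S[\psi]\le\mathcal S[\psi_c]$, it follows from (24) that
$$
Q_c(w)+\|\zeta\|_{H^1}^2\lesssim\epsilon^2p,\qquad \mathcal P[w]=p+o(p).
$$

Let $h$ be the profile in (21), and let $w_h$ be the field with $\mathbf v=h\mathbf e$. Then
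$$
\sup|h|\lesssim\epsilon^2,\qquad \|\mathbf v-h\mathbf e\|^2\lesssim\sigma p,\qquad Q_s(w_h)=\|Bh'\|^2\lesssim\epsilon^2p .
$$
Estimate (23) gives $T(w-w_h)=o(\epsilon^2p)$. Expanding $s_3$ and $\mathcal P$ about $w_h$ and using (21), we find
$$
\mathcal S[w]\ge N\!\int\Big(\frac D2h'^2+\epsilon^2h^2+\frac\Gamma3h^3\Big)dx-o(\epsilon^2p),\qquad \frac N{c_s}\int h^2dx=p+o(p).
$$
Write $h=\epsilon^2H(\epsilon x)$ and $I[H]=\int(\frac D2H'^2+\frac\Gamma3H^3)$. We have shown that
$$
\int H^2=\int q_0^2+o(1),\qquad I[H]\le I[q_0]+o(1).
$$

The KdV soliton minimizes $I$ at fixed $L^2$ norm, and every minimizing sequence converges to it in $H^1$ after translations [19]. This applies uniformly here, because $D$ and $\Gamma$ are of order one and can be scaled out. After a translation, we therefore have $\|\mathbf v-\mathbf v_c\|^2=o(p)$, so (25) holds. The left side of (26) is nonpositive. Thus $Q_c(z)=0$ and $\zeta=0$, which proves (i). ∎

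### B. Wall pulses above the threshold

The hypotheses of (ii) force $L\ge(a_2/a)^2$, so we may assume that $L$ is large. By (12), $d/4-C\le\Theta\le d/2+C$.

Fix a smooth, even function $\omega\ge0$ that is positive exactly when $1<|k|<3$. Let $k_1$ be a small constant and $M$ a large one. For $L^{-1/4}\le k_0\le k_1$ and $\eta=Mk_0^4$, define the **wall pulse** by
$$
\phi_x=g=-\frac{\eta}{k_0}\int\omega(k/k_0)\,e^{ikx-k^2\Theta(y)}dk,\qquad f=Bg, \tag{28}
$$
with $\phi$ decaying as $|x|\to\infty$. It has amplitude of order $\eta$ and length of order $k_0^{-1}$. It extends a distance of order $k_0^{-2}$ from each wall. Consequently $\|g\|^2\asymp\eta^2k_0^{-3}$, and $\mathcal P\asymp\|g\|^2$ when $\eta$ is small.

By construction, $\delta=r_2=0$. Therefore (14) reduces to
$$
Q_s=\int\rho\,\big[(B^2-\beta^2)g_x^2+B^2g_y^2\big].
$$
We have $\|g_y\|\lesssim k_0^2\|g\|$. By (12), $B^2-\beta^2\lesssim e^{-d}+(1+d)/L$. Hence
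$$
Q_s\lesssim(k_0^4+L^{-1})\|g\|^2\lesssim k_0^4\|g\|^2 .
$$

At $c=c_s$, the cubic density is $s_3=s_3(\mathbf e)g^3+f\phi_y^2$. The Fourier transform of $-g$ is nonnegative, so $-\int g^3dx\ge0$ for every $y$. For $d\le k_0^{-2}$, this integral is $\gtrsim\eta^3/k_0$. Since $s_3(\mathbf e)\ge2\rho B^3$ and $\phi_y=\beta g_x$, we obtain
$$
\mathcal E-c_s\mathcal P\le\big(Ck_0^4-\kappa\eta+C\eta k_0^2+C\eta^2\big)\|g\|^2 .
$$
Choose $M$ large and then $k_1$ small. The right side is then at most $-\kappa' k_0^4\mathcal P$ for some $\kappa'>0$, and $\mathcal P\asymp k_0^5$.

The momentum depends continuously on $k_0$. Thus there are constants $C_1$ and $p_1$ such that every $p\in[C_1L^{-5/4},p_1]$ is the momentum of a wall pulse with
$$
\mathcal E\le c_sp-\kappa\,p^{9/5}. \tag{29}
$$
When $a_2$ is large, the momentum of the CDS lies in this interval. On the other hand, $Q_s\ge0$ and (20) give
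$$
\mathcal E[\psi_c]\ge c_sp-C\epsilon^2p .
$$
Finally, $p^{4/5}/\epsilon^2\asymp(L^2\epsilon)^{2/5}$ is large when $a_2$ is large. The wall pulse therefore has less energy than the CDS, which proves (ii). ∎

## VI. Conclusions

We have constructed fast dark solitons between impenetrable walls and analyzed them uniformly in the channel width. Three conclusions follow. (*i*) Their limiting speed is the sound speed (9), which is also the Landau velocity and is strictly below the separable estimate of [10]. (*ii*) They are nonlinearly stable at least up to widths of order $p^{-2}$. (*iii*) They are the states of least energy up to widths of order $p^{-4/5}$, and this order is sharp.

For $p^{-4/5}\ll L\ll p^{-2}$, the soliton is therefore metastable. It stops being the state of least energy with no accompanying spectral bifurcation, because a different state, concentrated at the walls, has less energy.

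We have not computed the constants $a$, $a_1$ and $a_2$. The wall pulses (28) are trial fields, and we have not constructed exact traveling waves of that form. An upper bound matching (27) remains open.

## Analytical methods

### Appendix A: The background (Lemma 1)

We work on the half $y\le0$, where $d$ increases with $y$.

*Monotonicity.* The function $F=uA$ solves $-F''+(6\rho-2\mu)F=2u$ with Dirichlet conditions. Since $u$ is a positive supersolution for this operator, $A$ is positive, even and smooth up to the walls.

The function $Y=\rho A'$ vanishes at the wall and at the center. By (8),
$$
-(Y'/\rho)'+4Y=-4\rho'A<0 .
$$
The maximum principle gives $Y<0$. Thus $A$ decreases from a value $A_w$ at the wall to a value $A_0$ at the center. It follows from (10) that $\beta\ge0$. Also, $Y'\ge0$ at the center, which gives $A_0\ge1/2$.

Averaging (8) gives $2\langle\rho A\rangle=1$. Because $\rho$ increases while $A$ decreases, $1<2\alpha\langle A\rangle$, that is, $c_s^2<\alpha$. Concavity of $u$ gives $\int_0^d\rho\ge\rho d/3$. Hence $\alpha\ge N/L\ge1/3$ and $A_0\le1/(2\alpha)\le3/2$.

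*A first integral.* Differentiation shows that
$$
W=u'F'-u''F+\rho=uu'A'+(1/m-\rho^2)A+\rho \tag{A1}
$$
is constant. Evaluating it at the wall and at the center gives
$$
W=A_w/m=1+2(\mu-1)A_0\ge\mu .
$$
In particular, $A_w\ge(1+m)/2\ge2m/(1+m)$. Since $A'\le0$, (A1) gives $(1-m\rho^2)A\ge A_w-m\rho$. Moreover,
$$
(1+\rho)(A_w-m\rho)-(1-m\rho^2)A_w=\rho\,[A_w(1+m\rho)-m(1+\rho)]\ge0 .
$$
Therefore
$$
A_w\le(1+\rho)A. \tag{A2}
$$
It follows that $1/2\le A\le2A_0\le3$ and $c_sB=A/(2\langle A\rangle)\le1$.

*The bound on $\beta$.* By (8) and (A1),
$$
(\rho A'-uu'A)'=4\mu\rho A-\rho-W .
$$
With $\vartheta=c_s^2/(2\mu)$, integration of (10) then yields
$$
\rho\beta=\vartheta\Big[\rho A'-uu'A+W\!\int_0^d(1-\rho)\Big]-\nu\int_0^d\rho .
$$
The condition $\beta=0$ at the center gives $\nu=\vartheta W(L-N)/N>0$.

The formula for $u'^2$ shows that $1-\rho\le\sqrt m\,u'$, so $\int_0^d(1-\rho)\le\sqrt m\,u$. By (A2), the bracket is at most
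$$
m^{-1/2}uA\,[(1+\rho)-(1-\rho)]=2m^{-1/2}u\rho A .
$$
Since $\mu\sqrt m\ge1$, we conclude that
$$
0\le\beta\le c_s\,uB-\nu d/3. \tag{A3}
$$
For $L\ge1$ we have $\nu\gtrsim1/L$. On $d\le2$, the quantity $1-u+d/L$ is bounded below, because $u\lesssim d$ and $u\to\tanh d$ as $L\to\infty$. This proves (11).

*Wide channels.* The function $\tilde F=u(A-\frac12)$ solves
$$
-\tilde F''+(6\rho-2\mu)\tilde F=2u(1-\rho)=O(e^{-2d}).
$$
For large $L$ and $d\ge2$, the potential exceeds 2. Comparison with $Ce^{-L/2}\cosh y$ gives $A=\frac12+O(e^{-d})$. Integrating (10) from the center gives $\rho\beta=(1-c_s^2)(L/2-d)+O(e^{-d})$. Together with (9), this proves (12). ∎

### Appendix B: Coercivity (Lemma 2)

We fix $k$, write $\varphi=\phi_x=ik\phi$, and interpret products as real Hermitian products.

*Proof of (15).* We first claim that
$$
\|\nabla g\|^2\lesssim(1+k^{-2})Q_s. \tag{B1}
$$
For $L\le8$, this follows from (11) and (14). Otherwise, let $j$ be odd and piecewise linear. On $y<0$, let it equal 0 for $d\le1$, equal 1 for $2\le d\le L/4$, and return to 0 at the center. Identity (13) becomes
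$$
2\int j\beta|\nabla g|^2=\int j'(\varphi^2-\delta^2)-2\int j\,(g_yr_1+g_xr_2).
$$
On the support of $j'$, both $\rho$ and $B^2-\beta^2$ are bounded below. There (14) controls $kg$, $g_y$ and $\delta$. The right side is therefore $\lesssim(1+k^{-2})Q_s+Q_s^{1/2}\|\nabla g\|$. Since $j\beta+\rho(B^2-\beta^2)\gtrsim\rho$, the claim follows.

This proves (15) for $|k|\ge1$. For $|k|\le1$, it gives $k^4\|g\|^2\lesssim Q_s$, and hence
$$
\|\varphi_y\|=|k|\,\|r_2+ik\beta g\|\lesssim Q_s^{1/2}.
$$
Next, (14) gives $Q_s\ge\int\rho(B^2g_y^2+\delta^2-2\beta g_y\delta)$. In the last term, substitute $g_y=\delta_y+\varphi_y$ and integrate by parts using (10). The result is
$$
Q_s\ge\int\rho\,(B^2g_y^2+2c_sB\delta^2-2\beta\varphi_y\delta),
$$
which completes the proof of (15).

*Proof of (16).* For $|k|\ge1$, this follows from (15). For $|k|\le1$, we have
$$
\varphi_y+k^2\beta\varphi=ikr_2-k^2\beta\delta, \tag{B2}
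$$
and the right side has norm $\lesssim|k|Q_s^{1/2}$.

Let $\ell=\frac12\min(L,k^{-2})$. By (11) and (14),
$$
\int_{d\ge\ell/2}\rho|g|^2\lesssim\frac{L}{\ell k^2}\,Q_s\lesssim(L+k^{-2})Q_s .
$$
Because $\rho$ increases with $d$, Hardy's inequality gives, for any function $\chi$,
$$
\int_0^\ell\rho|\chi|^2\lesssim\int_{\ell/2}^\ell\rho|\chi|^2+\ell^2\int_0^\ell\rho|\chi'|^2 .
$$
Apply this to $\chi=e^{k^2\Theta}\varphi$, noting that $0\le k^2\Theta\lesssim1$ for $d\le\ell$. Since $\ell^2k^2\le L$, (B2) yields $\|\varphi\|^2\lesssim(L+k^{-2})Q_s$. With (15), this is the first bound in (16).

For $k^2\ge1/L$, the second bound follows from the first. For $k^2\le1/L$, the Poincaré inequality and (B2) give
$$
\|\varphi-q\|\lesssim L\|\varphi_y\|\lesssim L|k|Q_s^{1/2}\le(LQ_s)^{1/2}.
$$
In this range we also have $\|\delta\|^2+\|\phi_y\|^2\lesssim Q_s$, and the second bound follows. ∎

### Appendix C: The linear problem (Lemma 3)

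*Mean-square estimate.* If $k^2\ge1/L$, then (16) and (18) give $\|\mathcal G\mathbf n\|\lesssim L\|\mathbf n\|$. Also $\gamma\lesssim L=\sigma^2\epsilon^{-2}$, so the estimate holds.

If $k^2\le1/L$, let $\tau^2=k^2+\epsilon^2$. Then $\tau^2\|\mathbf v\|^2\lesssim Q_c\le\|\mathbf n\|\|\mathbf v\|$, and so
$$
\|\mathbf v\|\lesssim\tau^{-2}\|\mathbf n\|,\qquad Q_c^{1/2}\lesssim\tau^{-1}\|\mathbf n\|,\qquad \|\mathbf v-q\mathbf e\|\lesssim L^{1/2}\tau^{-1}\|\mathbf n\| .
$$
We test (18) with the mode $w_k$ whose $g$ and $\phi_x$ both equal $g_k=e^{-k^2\Theta}$. This mode has $\delta=r_2=0$ and $\partial_yg_k=O(k^2)$, and its $\mathbf v$ equals $\mathbf e+O(k^2L+|k|)$. By (14) and (15),
$$
Q_c(w,w_k)=\int\rho\,\big[k^2(B^2-\beta^2)g+2\epsilon^2c_sB(g+\varphi)\big]g_k+O(k^2N^{1/2}Q_s^{1/2}).
$$
Replace $g$ and $\varphi$ by $q$, replace $g_k$ by 1, and use $2c_s\langle B\rangle=1$. This gives
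$$
(Dk^2+2\epsilon^2)\,q=\langle\mathbf e\cdot\mathbf n\rangle+O(L^{1/2}\tau N^{-1/2}\|\mathbf n\|).
$$
Since $L^{1/2}\tau^{-1}\le\sigma\epsilon^{-2}$, the mean-square estimate follows.

*Uniform estimate.* Let $X=\epsilon^{-2}N^{-1/2}\|\mathbf n\|$ and $n_\infty=\sup|\mathbf n|$. In view of the first part, it suffices to prove
$$
\sup|\mathbf v-q\mathbf e|\lesssim n_\infty+\sigma\lambda^3X. \tag{C1}
$$
With $\chi=\varphi-2cf-n_2$, problem (18) reads
$$
\big(\rho(\phi_y-n_3)\big)_y=-ik\rho\chi,\qquad -\rho^{-1}(\rho f_y)_y+(k^2+4\rho)f=2c\varphi+n_1, \tag{C2}
$$
and the flux $\rho(\phi_y-n_3)$ vanishes at the walls.

By (17), $|q|\lesssim X$, $\|\mathbf v\|\lesssim L^{1/2}X$ and $Q_c^{1/2}\lesssim\sigma X$. Since $\phi_y=r_2+ik\beta g$ and $|k|\le\epsilon\lambda$, it follows that
$$
\|\phi_y\|+\|\mathbf n\|+|k|\|\chi\|\lesssim\sigma\lambda X .
$$
We integrate the first equation in (C2) from the wall when $d\le1/4$. For $d\ge1/4$, we use the Sobolev inequality on an interval of fixed length. This gives
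$$
|\phi_y-n_3|\lesssim\sigma\lambda X\,u^{-1/2}. \tag{C3}
$$

The oscillation of $\varphi$ across the channel is at most $|k|\int|\phi_y|dy$. We use (C3) for $d\le1/\lambda$. For $d\ge1/\lambda$, we use the Cauchy-Schwarz inequality, with $\int\rho^{-1}\lesssim\lambda+L$. Then
$$
\sup|\varphi-q|\lesssim\epsilon n_\infty+\sigma\lambda^{3/2}X+\epsilon\lambda(\lambda+L)^{1/2}\sigma\lambda X\lesssim n_\infty+\sigma\lambda^3X .
$$

The function $f-Bq$ solves the second equation in (C2) with right side
$$
2c(\varphi-q)-(2c_s\epsilon^2+k^2B)q+n_1 .
$$
By (8), a multiple of $A$ is a barrier. Hence $f-Bq$ also obeys the bound in (C1).

Finally, (C3) bounds $\phi_y$ for $d\ge1/\lambda$. For $d\le1/\lambda$, (C2) gives $|\phi_y-n_3|\le d|k|\sup|\chi|\le\epsilon\sup|\chi|$. We have just shown that $\sup|\chi|\lesssim X+n_\infty+\sigma\lambda^3X$. Since $\epsilon\le\sigma$, this proves (C1). ∎

### Appendix D: The cubic terms (Lemma 4)

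Let $G$ be obtained from $g$ by a smooth Fourier cutoff that equals 1 for $|k|\le1/2$ and 0 for $|k|\ge1$. By (15), $\mathbf v$ differs from $(BG,G,\beta G_x)$ by a field of norm $\lesssim Q_s^{1/2}$. Also, $\sup|f-BG|\lesssim\sup|f|$. Young's inequality, and Bernstein's inequality for $G_x$, give
$$
T\lesssim\sup|f|\,Q_s+\int\rho|G|^3 .
$$

Write $G=G_0+G_1$, where $G_0(x)$ is the part of $\langle G\rangle$ with $k^2\le1/L$. By Lemma 2,
$$
\|\partial_xG_0\|^2+\|\partial_yG_1\|^2+\|\partial_x^2G_1\|^2\lesssim Q_s,\qquad \|G_1\|^2\lesssim\min(\|\mathbf v\|^2,LQ_s).
$$
Since $\sup|G_0|^2\le2N^{-1}\|G_0\|\|\partial_xG_0\|$, we get
$$
\int\rho|G_0|^3\lesssim L^{-1/2}\|\mathbf v\|^{5/2}Q_s^{1/4}.
$$

For $G_1$, let $U(x)$ and $V(x)$ be the cross-sectional norms of $G_1$ and $\partial_yG_1$. The one-dimensional Sobolev inequality away from the walls, followed by integration toward them, gives
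$$
|G_1|\lesssim U^{1/2}(V+U/L)^{1/2}+\mathbf 1_{d\le1/4}\,d^{-1/2}V .
$$
Because $\rho d^{-3/2}$ is integrable near the walls,
$$
\int\rho|G_1|^3dy\lesssim U^{5/2}(V+U/L)^{1/2}+V^3 .
$$

Bernstein's inequality gives $\int V^3dx\lesssim Q_s^{3/2}$. We also have $\int(V+U/L)^2dx\lesssim Q_s$ and $\sup U\lesssim\|G_1\|^{3/4}\|\partial_x^2G_1\|^{1/4}$. By Hölder's inequality, the integral in $x$ of the first term is at most a constant times
$$
Q_s^{1/4}\,\|G_1\|^{3/2}\sup U\lesssim\|G_1\|^{9/4}Q_s^{3/8}\lesssim L^{5/8}\|\mathbf v\|\,Q_s .
$$
This proves (23). ∎

### Appendix E: Smoothing (Lemma 5)

We adapt the penalized minimization used in [20], applying it to the action instead of the energy. For $0\le c\le1$, the second variation of $\mathcal S$ at any field is at least
$$
\tfrac12\|\nabla\zeta\|_{L^2}^2-(2\mu+2)\|\zeta\|_{L^2}^2 .
$$
Hence the functional
$$
\zeta\mapsto\mathcal S[\psi-\zeta]+(\mu+2)\|\zeta\|^2_{L^2}
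$$
has second variation at least $\frac12\|\zeta\|_{H^1}^2$ on $H_0^1$. It has a unique minimizer $\zeta$, which depends continuously on $\psi$ and vanishes when $\psi$ is a critical point of $\mathcal S$.

Set $\tilde\psi=\psi-\zeta$. Uniform convexity gives the first inequality in (24). It also gives
$$
\|\zeta\|_{H^1}\lesssim\|\mathcal S'[\psi]\|_{H^{-1}}\lesssim\mathcal E^{1/2}.
$$
The second inequality in (24) then follows from (5), and $\mathcal E[\tilde\psi]\lesssim\mathcal E$.

Consider the intersection of the channel with a box of unit size. By (3) and the Hardy and Poincaré inequalities, $\tilde\psi$ is within $C\mathcal E^{1/2}$ of $ue^{i\theta}$ in $H^1$ on this set, for some constant $\theta$. Moreover,
$$
-\tfrac12\Delta\tilde\psi+ic\tilde\psi_x+(|\tilde\psi|^2-\mu)\tilde\psi=(\mu+2)\zeta ,
$$
with Dirichlet conditions at the walls. Local $H^2$ and $W^{2,4}$ estimates show that the same bound holds in $C^1$ on a smaller box.

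Both fields vanish at the walls, so $|\tilde\psi/u-e^{i\theta}|\lesssim\mathcal E^{1/2}$. Thus $\tilde\psi/u$ has no zeros, and $\tilde\psi=\psi[w]$ with $\sup|f|^2+Q_0(w)\lesssim\mathcal E$. The same estimates, applied to the difference of two such fields, give the continuity of $w$ in the energy norm. ∎
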